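\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Suppression of chaos by random delays in sparse networks: exact thresholds in coupling, connectivity and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that chaotic logistic maps coupled with heterogeneous delays can settle in a homogeneous steady state, and suggest that the mean number of neighbors decides whether they do. We determine exactly when this state is stable in large sparse networks with independent, broadly distributed delays. For fully chaotic maps the critical coupling is $\epsilon_c=1/[2(1-\rho)]$, where $\rho$ is the spectral radius of the random walk confined to local neighborhoods of the network. On random $d$-regular networks $\rho=2\sqrt{d-1}/d$, and we prove stability for every coupling $\epsilon_c<\epsilon\le1$ and instability for every $\epsilon<\epsilon_c$. Fifteen neighbors per node are therefore necessary and sufficient. For irregular and clustered networks we prove the same threshold in the range $\epsilon<3/4$, which is the largest range in which local structure can decide stability. In random networks with prescribed degrees the threshold is set by the minimum degree, not the mean. At fixed degree, clustering raises it.
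\end{abstract}

\maketitle

\section{Introduction}

Coupling can give a population of nonlinear units a behavior that none of them shows alone. Common rhythms in cells, lasers and electronic circuits are the familiar examples \cite{pikovsky}. The opposite outcome also occurs: units that oscillate chaotically in isolation may all come to rest once they interact.

Transmission delays are one cause of this. Distributed delays favor amplitude death of oscillators \cite{atay03}. Chaotic maps with a single delay can synchronize on a time-dependent orbit \cite{ajw}, and the stability of their steady state is known exactly in terms of the Laplacian spectrum \cite{ak}. Masoller and Mart\'{\i} found that random delays stabilize the steady state \cite{mm}. Mart\'{\i}, Ponce and Masoller compared four topologies numerically and concluded that the effect depends on the average number of neighbors and hardly on the architecture \cite{source}; see also Refs.~\cite{pmm,ma}.

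With unequal delays the linearized equations no longer separate into network modes. Earlier analyses replace the network by one map with many feedback loops \cite{loops}, or give a necessary condition in terms of the delay distribution \cite{gong}. A recent master stability formalism addresses phase-locked states of delay-coupled networks with heterogeneous degrees \cite{barioni}. To our knowledge, no exact stability boundary is known for a sparse network with random delays.

Here we find this boundary in the limit of large networks. It depends on a single number, the local spectral radius of the network. On random regular networks this number is a function of the degree, and we obtain the exact number of neighbors needed to suppress chaos. In general it is not a function of the mean degree, so the topology independence observed in Ref.~\cite{source} does not persist at large sizes.

The instability comes from rare regions with short delays. Rare regions are known to control the stability of sparse systems without delays \cite{neri}. The proof of stability needs sharp spectral bounds for graphs with random phases on their links. The closest results we know are those of Mohanty, O'Donnell and Paredes for unbiased signs on regular graphs with well separated short cycles \cite{mop}, and of Stephan and Massouli\'e for weighted graphs with independent links \cite{sm}. Our phases have nonzero mean and our graphs may be clustered, so we prove the bounds that we need.

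Section~\ref{sec:mod} describes the model, the delays and the networks. Section~\ref{sec:res} states and proves the results, and Sec.~\ref{sec:dis} discusses their scope.

\section{Networks and Interactions Model}\label{sec:mod}

We study the system of Ref.~\cite{source},
\begin{equation}
x_i(t+1)=(1-\epsilon)f[x_i(t)]+\frac{\epsilon}{b_i}\sum_{j=1}^N\eta_{ij}f[x_j(t-\tau_{ij})],
\end{equation}
with $f(x)=ax(1-x)$, $3<a\le4$ and $0\le\epsilon\le1$. Here $\eta$ is the adjacency matrix of a simple undirected graph with degrees $b_i\ge1$. The steady state is $x_i=x_0=1-1/a$. Put
\[
\mu=-f'(x_0)=a-2,\qquad \alpha=\mu(1-\epsilon),\qquad \beta=\mu\epsilon,\qquad W_{ij}=\frac{\eta_{ij}}{\sqrt{b_ib_j}} .
\]
The matrix $W$ is similar to the transition matrix of the random walk, and its operator norm is $\|W\|=1$. We often use the fact that $|X_{ij}|\le CW_{ij}$ implies $\|X\|\le C$.

A perturbation $z^{-t}v_i/\sqrt{b_i}$ solves the linearized equations when $M(z)v=0$, where
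\begin{equation}
M(z)=(1+\alpha z)I+\beta zK(z),\qquad K_{ij}(z)=W_{ij}z^{\tau_{ij}} .
\end{equation}
The steady state is \emph{stable} if $\det M$ has no zero in $|z|\le1$. It then attracts all nearby histories exponentially. It is \emph{unstable} if there is a zero in $|z|<1$. We fix $a$ and $\epsilon$ and let $N\to\infty$; ``w.h.p.'' means with probability tending to one.

\medskip\noindent\textit{Delays.}
The delays are nonnegative integers, independent over ordered pairs $(i,j)$ and independent of the graph. Their common law $p$ may depend on $N$. We measure its heterogeneity by
\begin{equation}
\kappa=\sum_{n\ge0}|p(n+1)-p(n)|,\qquad \gamma=-\min_\theta\E\cos[(\tau+1)\theta],
\end{equation}
and use two conditions.
\begin{itemize}
\item[(D1)] $\E\tau\le N$.
\item[(D2)] For some fixed even $\tau_*$ we have $p(\tau_*)\ge N^{-o(1)}$, and for every fixed $A$ we have $\Pr(\tau\ge A\ln N)\ge N^{-o(1)}$.
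\end{itemize}
The delays are \emph{broad} if (D1) and (D2) hold and $\kappa,\gamma\to0$. Both families of Ref.~\cite{source} are broad for fixed $\tau_0$ and a suitable width $c=N^{o(1)}$:
\begin{itemize}
\item[i)] Gaussian, $p(n)\propto\ee^{-(n-\tau_0)^2/2c^2}$ for $n\ge0$, with $c/\sqrt{\ln N}\to\infty$;
\item[ii)] exponential, $p(n)\propto\ee^{-n/c}$ for $n\ge\tau_0$, with $c\to\infty$.
\end{itemize}
Conditions (D1) and (D2) are immediate, and unimodality gives $\kappa=O(1/c)$. The sequences $u_n=\ee^{-n^2/2c^2}$ and $u_n=\ee^{-|n|/c}$ are positive definite on $\mathbb Z$, so $\sum_{n\ge1}u_n\cos n\theta\ge-1/2$. The law of $\tau+1$ is within $O(1/c)$, in total variation, of the law proportional to $u_n$ on $n\ge1$. Hence $\gamma=O(1/c)$.

Under (D1), all delays are at most $N^4$ w.h.p. A change of $N^{-5}$ in $\theta$ then changes $K(\ee^{i\theta})$ by $O(1/N)$ in norm. This gives the following \emph{grid argument}: a norm or eigenvalue bound that fails with probability $O(N^{-7})$ at each $\theta$ holds w.h.p. at all $\theta$ together, up to an error $o(1)$.

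\medskip\noindent\textit{Networks.}
Let $W_S$ be the principal submatrix of $W$ on a set $S$ of nodes. Its norm is the spectral radius of the walk that is killed on leaving $S$. For $0<\rho\le1$ we consider two properties of a sequence of networks.
\begin{itemize}
\item[(U$_\rho$)] For each fixed $R$, $\|W_S\|\le\rho+o(1)$ uniformly over balls $S$ of radius $R\ln\ln N$.
\item[(L$_\rho$)] For each $\rho'<\rho$ there are constants $V$ and $\nu>0$ such that, for large $N$, there are at least $N^\nu$ disjoint sets $S$ with $\sum_{i\in S}b_i\le V$ and $\|W_S\|\ge\rho'$.
\end{itemize}
When both hold, we call $\rho$ the \emph{local spectral radius}. For random networks these properties are required w.h.p., for each fixed $R$ and $\rho'$. For the infinite $d$-regular tree the spectral radius of the walk is \cite{kesten}
\begin{equation}
\rho_d=2s/d,\qquad s=\sqrt{d-1},
\end{equation}
and it is the limit of $\|W_S\|$ over growing balls. We consider four classes of networks.
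\begin{itemize}
\item[PD:] A uniformly random simple graph with prescribed degrees $3\le d\le b_i\le N^{1/2-\nu}$, for fixed $d$ and $\nu>0$. We require $\sum b_i^2=O(N)$ and a limiting degree distribution with positive mass at $d$. This includes random regular networks, and power laws with exponent above three.
\item[CL:] Each node belongs to $m\ge2$ cliques of $h+1$ nodes, and the node--clique incidence graph has girth $\gg\ln\ln N$.
\item[SF:] The Barab\'asi--Albert network in which each new node links to $m$ distinct older nodes.
\item[NN:] A ring with a fixed number of neighbors per node, possibly with Newman--Watts shortcuts of fixed density or with a central node.
\end{itemize}

\begin{proposition}\label{prop}
PD networks have local spectral radius $\rho_d$, and w.h.p. each of their balls of radius $3\lceil\sqrt{\ln N}\rceil$ contains at most one cycle. CL networks have local spectral radius
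\begin{equation}\label{clique}
\rho=\frac{h-1+2\sqrt{h(m-1)}}{mh}.
\end{equation}
SF networks satisfy (L$_\rho$) with $\rho=\rho_{m+1}$. NN networks satisfy (L$_\rho$) with $\rho=1$, or with $\rho=2/3$ if there is a central node.
\end{proposition}

\pf For PD we may work in the configuration model, which is simple with probability bounded away from zero \cite{janson}. A ball of radius $r$ with two cycles contains a connected subgraph with $n=O(r)$ nodes, $n+1$ links and no leaves. There are $O(n^2)$ shapes of such subgraphs. Each has at most $C^n(\max_i b_i)^2/N$ copies on average. The sum over $n=O(\sqrt{\ln N})$ tends to zero.

The links of a ball with at most one cycle can be oriented so that each node has at most one outgoing link. Then
\[
\sum_{i\to j}2\phi_i\phi_j\le\sum_{i\to j}\Big(s\phi_i^2+\frac{\phi_j^2}{s}\Big)\le\sum_i\Big(s+\frac{b_i-1}{s}\Big)\phi_i^2\le\rho_d\sum_ib_i\phi_i^2 ,
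\]
because $b_i\ge d$. This is (U$_{\rho_d}$). The configuration model converges locally in probability to a branching tree \cite{hofstad}. So for each $r$, a positive fraction of the balls of radius $r$ are trees whose nodes all have degree $d$ in the network. Each such ball meets boundedly many others, which gives (L$_{\rho_d}$).

The SF network converges locally in probability to the P\'olya point tree \cite{bbcs,ghhr}. There each node has $m$ older neighbors, and its further younger neighbors are mixed Poisson in number. With positive probability all nodes within distance $r$ of the root have degree $m+1$, and we conclude in the same way.

In CL networks the balls in question are balls of the infinite tree of cliques. Its adjacency operator is $JJ^{T}-m$, where the incidence operator $J$ has norm $\sqrt{m-1}+\sqrt h$ \cite{mw}. This gives Eq.~(\ref{clique}). For NN networks take long arcs without shortcuts. Their norm tends to $1$, or to $b/(b+1)\ge2/3$ when each node has $b$ ring neighbors and a link to the center. \eop

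\section{Results}\label{sec:res}

Two couplings organize the results:
\begin{equation}
\epsilon_c(\rho)=\frac{\mu-1}{\mu(1-\rho)},\qquad \epsilon_*=\frac{\mu+1}{2\mu},
\end{equation}
with $\epsilon_c(1)=\infty$. The inequality $\epsilon>\epsilon_c(\rho)$ is equivalent to $\alpha+\beta\rho<1$, and $\epsilon<\epsilon_*$ is equivalent to $\beta<1+\alpha$. For $a=4$ we have $\epsilon_c=1/[2(1-\rho)]$ and $\epsilon_*=3/4$.

\medskip\noindent\textit{The transition as the coupling increases.}
We begin with networks in which all nodes have the same number of neighbors.

\begin{theorem}\label{reg}
Let the network be a uniformly random $d$-regular graph, with $d\ge3$ fixed.
\begin{itemize}
\item[(a)] If $\epsilon_c(\rho_d)<\epsilon\le1$, (D1) holds and $\gamma\le1/\sqrt{d-1}$, the steady state is stable w.h.p.
\item[(b)] If $\epsilon<\epsilon_c(\rho_d)$ and (D2) holds, it is unstable w.h.p.
\end{itemize}
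In particular, for broad delays and $a=4$ the critical coupling is
\[
\epsilon_c=\frac{d}{2\,(d-2\sqrt{d-1})},
\]
and a stabilizing coupling exists if and only if $d\ge15$.
\end{theorem}

The last claim follows because $\epsilon_c(\rho_d)<1$ is equivalent to $d>2\mu(\mu+\sqrt{\mu^2-1})$. For $\mu=2$ this bound is $8+4\sqrt3\approx14.93$.

Part (a) rests on the following lemma. It says that independent phases on the links do not move the lower spectral edge of a good expander, unless their mean is too negative.

\begin{lemma}\label{nb}
Let $\ell=\lceil\sqrt{\ln N}\rceil$. Consider $d$-regular graphs whose adjacency eigenvalues, except the largest, have modulus at most $2s+o(1)$, and whose balls of radius $3\ell$ contain at most one cycle. Let $H$ be Hermitian, with entries $\xi_{uv}$ of modulus one on the links and zero elsewhere. Suppose the phases of different links are independent and all $\xi_{uv}$ have the same real mean $g\ge-1/s$. Then for each $\delta>0$ and large $N$, uniformly in the laws of the phases,
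\[
\Pr[\lambda_{\min}(H)<-2s-\delta]\le N^{-7}.
\]
\end{lemma}

\pf \textit{Step 1: reduction to non-backtracking paths.}
Let $B$ be the matrix on directed links with entry $1$ from $(u,v)$ to $(v,w)$ when $w\ne u$. Put $D=\operatorname{diag}(\xi_{uv})$ and $B_\xi=DB$. We use the Ihara--Bass correspondence \cite{bass}. If $H\phi=(\sigma+s^2/\sigma)\phi$ with $\phi\neq0$ and $|\sigma|>1$, then $\psi(u,v)=\sigma\xi_{uv}\phi(v)-\phi(u)$ is nonzero, and substitution gives $B_\xi\psi=\sigma\psi$. An eigenvalue of $H$ below $-2s-\delta$ yields $\sigma<-s-\delta$. Since $gs^2\ge-s$, it forces
\begin{equation}\label{big}
\|U\|\ge\delta(s+\delta)^\ell,\qquad\text{where }U=B_\xi^\ell(B_\xi-gs^2).
\end{equation}
The last factor in $U$ is chosen to cancel the contribution of the mean.

\textit{Step 2: the unweighted matrix.}
We recall the decomposition of Ref.~\cite{lp}. For an adjacency eigenvector $\phi$ with eigenvalue $\lambda$, the two functions $\phi(u)$ and $\phi(v)$ of the link $(u,v)$ span a space invariant under $B$. Orthogonal eigenvectors give orthogonal spaces, and on the complement of all of them $-B$ is the reversal of links. The constant eigenvector gives a line on which $B=s^2$. Each other eigenvector gives a plane on which the eigenvalues solve $\sigma^2-\lambda\sigma+s^2=0$, so they have modulus at most $s+o(1)$. Putting each plane in triangular form, we get
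\begin{equation}\label{mean}
\|B^m(B-s^2)\|\le C(m+1)[s+o(1)]^m .
\end{equation}

\textit{Step 3: marked links.}
Call a link \emph{short} if it lies on a cycle of length at most $\ell+1$, and condition on the phases of the short links. We let $B_\xi$ act on vectors $\psi$ whose components are square-integrable functions of the other phases. For a link $e$ that is not short, let $E_e$ be the average over its phase, and let $Q_e=1-E_e$. For a short link put $E_e=0$ and $Q_e=1$. These are commuting orthogonal projections. In a joint eigenspace, call a link \emph{marked} if it is not short and $Q_e=1$.

Constant functions have no marks, and multiplication by $\xi_e$ affects only the mark of $e$. Put $h=\lceil\ln N\rceil$. We will apply $2h$ factors $U$ or $U^*$ to vectors with constant components. All vectors that occur therefore have at most $k=(2h+1)(\ell+1)$ marks, and the norms in Steps 3 and 4 are taken on such vectors.

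Fix a joint eigenspace with at most $k$ marks, and a directed link. Consider the non-backtracking paths of at most $\ell+2$ links that begin with this link and end on a link with $Q_e=1$. There are at most $k'=O(\ell(k+\ell))$ of them. Indeed, the surrounding ball has at most one cycle, so at most $\ell+1$ short links can be reached, and each target is reached by $O(\ell)$ paths. The same count holds for reversed paths. Note that $k'=\ee^{o(\ell)}$.

Now let $1\le n\le\ell+1$. Consider an operator $T=\sum|e_1\rangle\langle e_{n+1}|\otimes X$, summed over non-backtracking paths $e_1,\dots,e_{n+1}$, where $X$ depends on the path and $\|X\|\le1$. Say that $T$ is \emph{anchored} on the left at $i$ if always $X=Q_{e_i}X$, and on the right at $j$ if always $X=XQ_{e_j}$. With both anchors, the Cauchy--Schwarz inequality gives
\[
|\langle\psi',T\psi\rangle|^2\le\sum_{\rm paths}\|Q_{e_i}\psi'(e_1)\|^2\;\sum_{\rm paths}\|Q_{e_j}\psi(e_{n+1})\|^2 .
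\]
By the count above, the first sum is at most $k's^{2(n+1-i)}\|\psi'\|^2$ and the second is at most $k's^{2(j-1)}\|\psi\|^2$. If an anchor is absent, the corresponding factor is $s^{2n}$ instead. Therefore
\begin{equation}\label{anch}
\|T\|\le k's^{n+1}
\end{equation}
in each of three cases: two anchors with $j\le i$, a left anchor at $n$, or a right anchor at $1$.

\textit{Step 4: factorization.}
In $B_\xi^n$ a path carries $X=\xi_{e_1}\cdots\xi_{e_n}$. Multiply $X$ on the left and on the right, respectively, by
\[
1=\sum_{i=0}^nQ_{e_i}\prod_{i<t\le n}E_{e_t},\qquad 1=\sum_{j=1}^{n+1}Q_{e_j}\prod_{1\le t<j}E_{e_t},
\]
where the factor $Q$ is omitted for $i=0$ and for $j=n+1$. This splitting follows the idea of Haagerup's inequality \cite{haagerup}. The terms with $j\le i$ obey Eq.~(\ref{anch}).

If $i<j$, each of $e_1,\dots,e_n$ carries a factor $E$. So only paths without short links contribute, and on these paths the $n$ links are distinct. Operators on distinct links commute, and $E_e\xi_eE_e=gE_e$. Let $\mathcal E=\operatorname{diag}(E_e)$ and $\mathcal Q=\operatorname{diag}(Q_e)$. The terms with $i<j$ then add up to
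\[
\sum_{i+m+r=n}C_i\,(g\mathcal EB)^mR_r ,
\]
where $C_0=R_0=I$ and, for $i,r\ge1$,
\[
C_i=(D\mathcal EB)^{i-1}\mathcal QD\mathcal EB,\qquad R_r=\mathcal ED\mathcal QB(\mathcal EDB)^{r-1}.
\]
The operator $C_i$ is anchored on the left at $i$, and $R_r$ is anchored on the right at $1$. Thus $\|C_i\|\le k's^{i+1}$ and $\|R_r\|\le k's^{r+1}$.

By the first partition of unity above, $B^m-(\mathcal EB)^m$ is a sum of $m$ operators, each anchored on both sides at one position. Its norm is at most $mk's^{m+1}$. So for $n=\ell$ and $n=\ell+1$ we may replace $(\mathcal EB)^m$ by $B^m$, at a total cost $\ee^{o(\ell)}s^\ell$. Subtracting the two expansions gives
\[
U=\sum_{i+m+r=\ell}g^{m+1}C_iB^m(B-s^2)R_r+\sum_{i+r=\ell+1}C_iR_r+O(\ee^{o(\ell)}s^\ell).
\]
By Eq.~(\ref{mean}), the norm of $U$ on vectors with few marks is at most $\ee^{o(\ell)}s^\ell$.

\textit{Step 5: moments.}
The expected trace is a sum of $dN$ diagonal matrix elements in vectors with constant components. Hence
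\[
\E\tr(U^*U)^h\le dN\,[\ee^{o(\ell)}s^\ell]^{2h}.
\]
By Markov's inequality, the event (\ref{big}) has probability at most $dN[\ee^{o(\ell)}s^\ell/(s+\delta)^\ell]^{2h}$. This is below $N^{-7}$ for large $N$. \eop

\noindent\textit{Proof of Theorem~\ref{reg}(a).}
Friedman's theorem states that w.h.p. all adjacency eigenvalues of a random $d$-regular graph, except the largest, have modulus at most $2s+o(1)$ \cite{friedman}. Together with Proposition~\ref{prop}, this verifies the graph hypotheses of Lemma~\ref{nb}.

Fix $z=\ee^{i\theta}$ and let $H_0$ be the Hermitian part of $d\,zK(z)$. Its entry on a link is $(z^{\tau_{uv}+1}+\bar z^{\tau_{vu}+1})/2$. Form a Hermitian matrix $H$ by choosing one of these two phases on each link with a fair coin. Then $\E[H\mid\tau]=H_0$, and the entries of $H$ have mean $\E\cos[(\tau+1)\theta]\ge-1/s$.

The function $\Phi(H)=\max\{0,-\lambda_{\min}(H)-2s-\delta\}$ is convex and is at most $d$ on these matrices. Jensen's inequality and Lemma~\ref{nb} give $\E\Phi(H_0)\le dN^{-7}$. By Markov's inequality and the grid argument, w.h.p. $\lambda_{\min}(H_0)\ge-2s-3\delta$ for all $\theta$. For every unit vector $v$ and all $|z|=1$ we then have
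\[
\operatorname{Re}\langle v,M(z)v\rangle\ge1-\alpha-\beta(\rho_d+3\delta/d),
\]
which is positive for small $\delta$. The left side is harmonic in $z$, so it is positive in the whole disk. Hence $M(z)$ is invertible there. \eop

Part (b) follows from Proposition~\ref{prop} and the next lemma. A small unstable region does not obviously destabilize the network, because $M$ is not normal and the surroundings can move its zeros. We avoid this difficulty by studying a single Taylor coefficient of $\ln\det M$.

\begin{lemma}\label{rare}
If (L$_\rho$) and (D2) hold and $\epsilon<\epsilon_c(\rho)$, the steady state is unstable w.h.p.
\end{lemma}

\pf The case $\epsilon=0$ is trivial, so let $\beta>0$. Choose $0<\rho'<\rho$ with $\lambda=\alpha+\beta\rho'>1$, and take the sets $S$ provided by (L$_\rho$). Near $x=0$ write
\begin{equation}\label{log}
-\ln\det M(-x)=\sum_{l\ge1}\frac{x^l}{l}\tr[\alpha I+\beta K(-x)]^l=\sum_{n\ge1}\Lambda_nx^n .
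\end{equation}
Suppose the steady state is not unstable. Then $\ln\det M$ is analytic in the open disk, vanishes at $0$, and has real part at most $N\ln(1+\mu)$. Carath\'eodory's coefficient inequality gives
\begin{equation}\label{cara}
|\Lambda_n|\le2N\ln(1+\mu)\qquad\text{for all }n .
\end{equation}
We show that this fails w.h.p. for one value of $n$.

Let $l$ be the least even integer with $\lambda^l\ge N^2$. For large $N$, the terms $\binom lj\alpha^{l-j}(\beta\rho')^j$ with even $j\ge2$ add up to at least $\lambda^l/2-\alpha^l\ge\lambda^l/4$. Fix such a $j$ whose term is at least $\lambda^l/(2l)$, and put $n=l+j\tau_*=O(\ln N)$.

Call $S$ \emph{sealed} if $\tau_{uv}\ge n$ for all links with $u\in S$ and $v\notin S$. A sealed set is \emph{active} if its internal delays all equal $\tau_*$, and \emph{idle} if they are all at least $n$. These events involve at most $V$ delays, all in the rows of $S$. They are therefore independent for different sets. By (D2), the probabilities of being active and of being idle both exceed a common bound $P_N=N^{-o(1)}$.

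Modulo $x^{n+1}$, sealed sets make $M(-x)$ block triangular. Each of them thus contributes to $\Lambda_n$ a separate summand, which depends only on its internal delays. For an active set this summand is the coefficient of $x^n$ in
\[
\sum_{l'\ge1}\frac{x^{l'}}{l'}\tr(\alpha I+\beta x^{\tau_*}W_S)^{l'} .
\]
All terms in this expansion are nonnegative, and those without $W_S$ give the summand for an idle set. Since $j$ is even, $\tr W_S^j\ge\rho'^j$. The active summand therefore exceeds the idle one by at least
\[
\frac1l\binom lj\alpha^{l-j}(\beta\rho')^j\ge\frac{N^2}{2l^2}>4N\ln(1+\mu).
\]

We can generate the rows of each $S$ as follows. With probability $2P_N$, a fair coin decides between the conditional laws ``active'' and ``idle''. Otherwise the rows are drawn from the residual law. The number $J$ of coins tends to infinity in probability, because $N^\nu P_N\to\infty$.

Condition on which sets use a coin and on all other rows. Then $\Lambda_n$ is a constant plus a sum of $J$ independent fair Bernoulli variables, each multiplied by a number larger than the length of the interval allowed by Eq.~(\ref{cara}). By Erd\H{o}s's Littlewood--Offord theorem \cite{erdos}, such a sum lies in that interval with probability at most $2^{-J}\binom J{\lfloor J/2\rfloor}=O(J^{-1/2})$. \eop

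\noindent\textit{Influence of the topology.}
The next theorem assumes neither equal degrees, nor expansion, nor the absence of short cycles.

\begin{theorem}\label{gen}
Consider any sequence of networks.
\begin{itemize}
\item[(a)] If (U$_\rho$) and (D1) hold, $\kappa\to0$ and $\epsilon_c(\rho)<\epsilon<\epsilon_*$, the steady state is stable w.h.p.
\item[(b)] If (L$_\rho$) and (D2) hold and $\epsilon<\epsilon_c(\rho)$, it is unstable w.h.p.
\end{itemize}
Thus, for broad delays and local spectral radius $\rho<(5-a)/(a-1)$, the steady state becomes stable exactly at $\epsilon_c(\rho)$.
\end{theorem}

The condition on $\rho$ is the inequality $\epsilon_c(\rho)<\epsilon_*$. Part (b) is Lemma~\ref{rare}. For part (a) we first treat phases with an exact symmetry.

\begin{lemma}\label{loc}
Assume (U$_\rho$). Let $X_{ij}=W_{ij}\zeta_{ij}\omega_{ij}$, where the $\zeta_{ij}$ are deterministic with $|\zeta_{ij}|\le1$, and the $\omega_{ij}$ are independent uniform $q$th roots of unity, $q\ge2$. For a fixed integer $R\ge1$, $k=\lceil4R\ln N\rceil$ and large $N$,
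\[
\E\|X\|^{2k}\le2N(\rho+5/R)^{2k}.
\]
\end{lemma}

\pf Form the bipartite double of the graph. It has nodes $i^\pm$, and a link $i^+j^-$ of weight $W_{ij}$ for each ordered pair of neighbors. Call its weight matrix $\hat W$, and measure distances after projecting to the original graph. The Hermitian matrix $\hat X$ with off-diagonal blocks $X$ and $X^*$ is supported on this double, and $\|X\|^{2k}\le\tr\hat X^{2k}$. A closed walk contributes to the expected trace only if its net flow through every link is zero modulo $q$.

Fix a starting node $o$. A \emph{state} $\sigma=(u,\varphi)$ consists of the endpoint and the flow modulo $q$ of a walk from $o$ of at most $k$ steps. Let $Y$ be the symmetric matrix that joins two states differing by one step, with the weight of that step. Then $|\E(\hat X^{2k})_{oo}|\le\|Y\|^{2k}$, so it suffices to show $\|Y\|\le\rho+5/R$.

For a real function $y$ on states, put $\bar y(u)=[\sum_\varphi y(u,\varphi)^2]^{1/2}$. The Cauchy--Schwarz inequality gives $|\langle y,Yy\rangle|\le\langle\bar y,\hat W\bar y\rangle$. Hence $\|Y\|\le1$. Moreover,
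\begin{equation}\label{ball}
\langle y,Yy\rangle\le[\rho+o(1)]\,\|y\|^2
\end{equation}
whenever $\bar y$ is supported in a ball of radius $r=2R\ln\ln N$.

We reduce to this case by the IMS localization method \cite{cfks}, with weights modeled on those used for wreath products in Ref.~\cite{bo}. For a state $\sigma=(u,\varphi)$, give the weight $w_\sigma(v)=\ee^{-\operatorname{dist}(u,v)/R}$ to each node $v\ne o$ that touches a link with nonzero flow. Give $o$ the weight $R\,\ee^{-\operatorname{dist}(u,o)/R}$, and all other nodes the weight zero. At most $k+1$ nodes have positive weight.

The total weight $Z_\sigma$ is at least $R/\ee$. This is clear if $\operatorname{dist}(u,o)\le R$. Otherwise, conservation of the flow modulo $q$ forces its support to connect $u$ to $o$. The support then contains a node at each distance $0,\dots,R$ from $u$.

Put $F_v(\sigma)=[w_\sigma(v)/Z_\sigma]^{1/2}$, so that $\sum_vF_v^2=1$. One step changes each surviving weight by a factor between $\ee^{-1/R}$ and $\ee^{1/R}$. It also creates or removes at most two weights, each at most one. For adjacent states it follows that
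\[
\sum_v[F_v(\sigma)-F_v(\sigma')]^2\le\frac{\sum_v[\sqrt{w_\sigma(v)}-\sqrt{w_{\sigma'}(v)}]^2}{\sqrt{Z_\sigma Z_{\sigma'}}}\le\frac1{R^2}+\frac{2\ee}R\le\frac8R .
\]
Thus $\sum_vF_v(\sigma)F_v(\sigma')\ge1-4/R$. For a nonnegative unit eigenvector $y$ of $Y$ with eigenvalue $\|Y\|$, we obtain
\[
\|Y\|\le\sum_v\langle F_vy,\,YF_vy\rangle+4/R .
\]
In every state, the nodes farther than $r$ from $u$ carry at most a fraction $\ee(k+R)\ee^{-r/R}/R=O(1/\ln N)$ of the weight. Deleting from $F_vy$ the states with $\operatorname{dist}(u,v)>r$ therefore changes the sum by $o(1)$. Equation~(\ref{ball}) now applies to each term and gives $\|Y\|\le\rho+4/R+o(1)$. \eop

\noindent\textit{Proof of Theorem~\ref{gen}(a).}
Since $\beta<1+\alpha$, there is $\theta_0>0$ such that $\beta<|1+\alpha\ee^{i\theta}|$ for $|\theta|\le\theta_0$. Choose $\delta>0$ with $\alpha+\beta(\rho+4\delta)<1$. Choose integers $Q$ and $R$ with $2\pi/Q<\min(\theta_0,\delta)$ and $\ee^{1/R}(\rho+5/R)\le\rho+\delta$.

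Let $z=\ee^{i\theta}$ with $\theta_0\le|\theta|\le\pi$. By Dirichlet's approximation theorem there is a primitive $q$th root of unity $\omega$, with $2\le q\le Q$, such that $|z-\omega|\le2\pi/(qQ)$.

Divide the nonnegative integers into consecutive blocks of length $q$, and replace $p$ on each block by its maximum there. The result $p^*$ dominates $p$ and has total mass $Z\le1+q\kappa$. We can therefore construct $\tau'$ with law $p^*/Z$ by taking $\tau'=\tau$ with probability $1/Z$, and otherwise making an independent draw from the residual law. Write $\tau'=qn+j$ with $0\le j<q$. Then $j$ is uniform and independent of $n$, and
\[
\big|\E[z^{qn}\omega^j\mid\tau]-z^\tau\big|\le2Q\kappa+2\pi/Q\le2\delta
\]
for large $N$.

Do this independently for every delay, and let $X$ have the entries $z^{qn}\omega^j$ multiplied by the weights of $W$. Then $\|K(z)\|\le\|\E[X\mid\tau]\|+2\delta$. Conditionally on the block indices, Lemma~\ref{loc} applies to $X$. By the inequalities of Jensen and Markov,
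\[
\Pr[\|K(z)\|>\rho+3\delta]\le2N\ee^{-2k/R}\le2N^{-7}.
\]
By the grid argument, w.h.p. $\|K(z)\|\le\rho+4\delta$ for all $\theta_0\le|\theta|\le\pi$. For $|\theta|\le\theta_0$ we use $\|K(z)\|\le1$. Together these bounds give
\[
\|\beta zK(z)/(1+\alpha z)\|<1\qquad\text{on }|z|=1 .
\]
As $\alpha<1$, the maximum principle extends this bound to the disk, so $M(z)$ is invertible there. \eop

Theorem~\ref{gen} and Proposition~\ref{prop} show how the architecture enters. For $a=4$, broad delays and mean degree $100$, the formulas give the following values.

\begin{center}
\begin{tabular}{lcc}
\hline\hline
Network & $\rho$ & onset of stability\\
\hline
Random regular & $0.199$ & $0.624$\\
CL with $m=20$, $h=5$ & $0.235$ & $0.654$\\
PD with minimum degree $50$ & $0.280$ & $0.694$\\
SF with $m=50$ & $\ge0.277$ & $\ge0.691$\\
NN & $\ge2/3$ & none\\
\hline\hline
\end{tabular}
\end{center}

In PD networks the threshold depends only on the smallest degree, however small the positive fraction of nodes that have it. The CL network has exactly the same degrees as the random regular one, so its higher threshold is due to clustering alone. An SF network of mean degree $2m$ needs at least as much coupling as a random regular network of degree $m+1$.

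\medskip\noindent\textit{Influence of the delay distribution.}
The threshold is the same for all broad distributions, Gaussian or exponential. On random regular networks a modest fixed width already gives stability above it. For exponential delays with $\tau_0=0$,
\[
\E z^{\tau+1}=\frac{(1-\ee^{-1/c})\,z}{1-\ee^{-1/c}z},\qquad\text{so}\qquad\gamma=\tanh\frac1{2c}.
\]
Theorem~\ref{reg}(a) thus applies whenever $c\ge\sqrt{d-1}/2$. For $d=15$ the width $c=2$ suffices.

No choice of delays allows the limit $\epsilon_*$ in Theorem~\ref{gen} to be raised. Suppose the network is bipartite, and let $r(x)$ be the Perron root of the nonnegative matrix $K(x)$ for $0\le x\le1$. Then $-r(x)$ is also an eigenvalue, so $1+\alpha x-\beta xr(x)$ is an eigenvalue of $M(x)$. It equals $1$ at $x=0$, and $1+\alpha-\beta$ at $x=1$. For $\epsilon>\epsilon_*$ it therefore vanishes in between, and the steady state is unstable. The bipartite double of a network inherits (U$_\rho$) and (L$_\rho$). Above $\epsilon_*$, local structure alone can thus never guarantee stability. In Theorem~\ref{reg} the missing global information is supplied by Friedman's theorem.

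\section{Discussion and conclusions}\label{sec:dis}

We have determined when random delays stabilize the steady state of a large sparse network of chaotic logistic maps. The criterion is $\mu(1-\epsilon)+\mu\epsilon\rho<1$. Its first term is the instability that a map retains after coupling. Its second term is the feedback that returns to the map through its local neighborhood, and it is absent if the input is replaced by its average over the delays. On random regular networks the criterion holds over the whole coupling range and shows that fully chaotic maps need fifteen neighbors. This makes exact the dependence on connectivity reported in Ref.~\cite{source}. For other networks the mean degree must be replaced by the local spectral radius.

The results concern local stability as $N\to\infty$. They do not describe the basin of attraction or the critical coupling itself. The regions responsible for the instability are very rare, so networks of the sizes simulated in Ref.~\cite{source} may well be stable at smaller couplings and degrees. Our proofs also assume independent delays in the two directions of a link, and the instability statements assume the tail condition (D2). Three questions remain open: the threshold for a delay distribution of fixed width, the range $\epsilon\ge\epsilon_*$ for irregular networks, and whether our lower bound for Barab\'asi--Albert networks is attained.

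\end{document}
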